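\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{On the ratios of consecutive level spacings\\ in the circular $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the limiting joint law of the ratios of any fixed number of consecutive spacings in the circular $\beta$-ensemble, for every positive integer $\beta$. This includes the orthogonal and symplectic classes. The density is given by an infinite product of resolvents of a Jacobi operator. Its truncations are polynomials with rational coefficients, and they converge at a stretched exponential rate. We prove that the density for $N$ points differs from its limit by $O(N^{-4})$, as Nishigaki observed numerically for $\beta=2,4$. For $\beta=1$, we show that the joint law of two consecutive spacings is the only probability solution of an elementary linear PDE, that the Wigner-like surmise overestimates the gap ratio in likelihood ratio order, and that the mean gap ratio lies between $0.530727$ and $0.530731$.
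\end{abstract}

\section{Introduction and main results}

The circular $\beta$-ensemble of size $N$ is the law of $N$ points on the circle $\R/N\mathbb Z$ with density proportional to
\begin{equation}\label{cbe}
\prod_{i<l}|\sin\kappa(\xi_i-\xi_l)|^\beta,\qquad \kappa=\frac\pi N .
\end{equation}
For $\beta=1,2,4$ these are the eigenphases of Dyson's orthogonal, unitary and symplectic ensembles, scaled to have mean spacing one. As $N\to\infty$ they converge to the $\mathrm{Sine}_\beta$ process \cite{KS}, which is also the bulk limit of the Gaussian ensembles \cite{Nak,VV}.

Fix $k\ge1$. Choose one of the points uniformly at random, call it $x_0$, and let $x_1<\dots<x_{k+1}$ be the points that follow it. We write
\[
s_i=x_i-x_{i-1},\qquad s=x_{k+1}-x_0,\qquad v_i=\frac{2(x_i-x_0)}{s}-1\quad(1\le i\le k).
\]
The vector $v$ carries the same information as the ratios $s_{i+1}/s_i$. We denote by $P_N(v)$ its density on $\{-1<v_1<\dots<v_k<1\}$. For $k=1$ we also put
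\[
r=\frac{s_2}{s_1}=\frac{1-v_1}{1+v_1},\qquad \tilde r=\min(r,1/r).
\]
The gap ratio $\tilde r$ was introduced by Oganesyan and Huse \cite{OH}. It can be measured without knowing the density of states, and it has become a standard test of quantum chaos.

\subsection*{Some known results}

Atas, Bogomolny, Giraud and Roux \cite{ABGR} computed the density of $r$ for $3\times3$ Gaussian matrices,
\begin{equation}\label{surmise}
R_W(r)\propto\frac{(r+r^2)^\beta}{(1+r+r^2)^{1+3\beta/2}},
\end{equation}
and this Wigner-like surmise is what is normally used in place of the limit law. For $\beta=1$ it gives $\E\tilde r=4-2\sqrt3\approx0.5359$, while their fit to simulations of large matrices gives $0.5307(1)$. Other small sizes are treated in \cite{ABGVV}.

For $\beta=1,2,4$, the limiting joint densities of consecutive levels can be written with spheroidal functions or Fredholm resolvents \cite{MdC,Mehta}. The ratio law can then be evaluated numerically by integrating out the scale $s$. For $\beta=2$, Nishigaki \cite{N1} expressed the integrand through a system of nonlinear differential equations. At the hard edge of the Laguerre unitary ensemble, Atkin, Charlier and Zohren \cite{ACZ} described the ratio of the two smallest eigenvalues by coupled Painlev\'e V equations. We are not aware of an explicit solution of the bulk ratio problem for $\beta\ne2$.

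A second question concerns finite $N$. Spacing distributions have corrections of order $N^{-2}$, and Forrester and Shen \cite{FS} showed, for $\beta=1,2,4$, that these are obtained from the limit by a differential operator in the scale variable. Nishigaki found numerically that the correction to the law of $r$ is only of order $N^{-4}$, for $\beta=2$ in \cite{N2} and for $\beta=4$ in \cite{N3}. He left the mechanism of the cancellation open.

We settle both questions for every positive integer $\beta$ and every $k$.

\subsection*{Statement of results}

Throughout, $\beta$ and $k$ are fixed positive integers and $m=k\beta$. For $u\in Q=[-1,1]^m$, put $w_i=1-u_i^2$ and $W=\sum_iw_i$. With $\partial_i=\partial/\partial u_i$, consider the Jacobi operator
\begin{equation}\label{A}
\A=-\sum_{i=1}^m\Big(w_i\partial_i^2+\frac4\beta\sum_{l\ne i}\frac{w_i}{u_i-u_l}\,\partial_i-4\Big(1+\frac1\beta\Big)u_i\partial_i\Big).
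\end{equation}
It is triangular on symmetric polynomials, with nonnegative eigenvalues. We define
\begin{equation}\label{T}
T_jf=(\A+\mu_j)^{-1}(Wf),\qquad \mu_j=2k(d+2j),\qquad d=k+1+\beta\binom{k+2}2 .
\end{equation}
Thus $T_0T_1\cdots T_{n-1}1$ is a polynomial of degree $2n$ with rational coefficients. Let $\hat v\in Q$ be the vector in which each $v_i$ is repeated $\beta$ times, and let
\[
D(v)=\prod_i(1-v_i^2)^\beta\prod_{i<l}(v_l-v_i)^\beta,\qquad
P^{(n)}(v)=\frac1{Z_n}\,D(v)\,[T_0T_1\cdots T_{n-1}1](\hat v),
\]
where $Z_n$ makes the integral of $P^{(n)}$ equal to one.

\medskip\noindent\textbf{The limit law and the finite size correction}

\begin{theorem}\label{main}
There is a continuous function $h>0$ on $Q$ such that $P(v)=D(v)h(\hat v)$ is a probability density and, uniformly in $v$,
\begin{align}
\frac{P^{(n)}(v)}{P(v)}&=1+O\Big(\exp\Big(-\frac4k\sqrt{n/\beta}+Cn^{1/4}\Big)\Big),&& n\to\infty,\label{maina}\\
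\frac{P_N(v)}{P(v)}&=1+O(N^{-4}),&& N\to\infty.\label{mainb}
\end{align}
\end{theorem}

\begin{remark}
The cancellation behind \eqref{mainb} has a simple cause. The moments of $s$ at fixed $v$ satisfy a recursion driven by the $T_j$. At finite $N$, the term of order $N^{-2}$ only multiplies each $T_j$ by a scalar, and scalars disappear when $P_N$ is normalised. We do not prove that the term of order $N^{-4}$ is nonzero, and we do not treat non-integer $\beta$.
\end{remark}

\noindent\textbf{The orthogonal class}

\medskip\noindent Now let $\beta=k=1$. The limiting law of $(s_1,s_2)$ has the following description, which needs no boundary condition and no moment assumption.

\begin{theorem}\label{pde}
Exactly one probability measure $p$ on $(0,\infty)^2$ satisfies, in the sense of distributions,
\begin{equation}\label{eqpde}
(\partial_{s_1}-\partial_{s_2})^2p+2\,\partial_{s_1}\frac p{s_1}+2\,\partial_{s_2}\frac p{s_2}+\pi^2p=0 .
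\end{equation}
It is the limit as $N\to\infty$ of the law of $(s_1,s_2)$ for $\beta=1$.
\end{theorem}

Linear equations that characterise other random matrix laws appear in \cite{BV}, for the Tracy--Widom distributions, and in \cite{Loop}, where a hierarchy of loop equations determines the whole point process.

In the present case $m=1$, and we regard even functions of $u=v_1$ as functions of $w=1-u^2=4r/(1+r)^2$. The limiting density of $r$ is $R(r)=2wh(w)/(1+r)^2$. We have $\mu_j=4j+10$ and
\begin{equation}\label{mono}
\A w^i=(4i^2+14i)\,w^i-4i(i+3)\,w^{i-1}.
\end{equation}
Up to constant factors, the first two approximations of $h$ are $1+\frac58w$ and $1+\frac58w+\frac{245}{1424}w^2$. We write $f\preceq g$ if $g/f$ is nondecreasing in $w\in(0,1]$.

\begin{theorem}\label{order}
Let $\beta=k=1$.
\begin{itemize}
\item[(a)] $h(w)=\sum_{i\ge0}c_iw^i$ on $[0,1]$, with $c_i\ge0$. Hence $s_1/(s_1+s_2)$ is, in the limit, a mixture of the laws $\mathrm{Beta}(i+2,i+2)$.
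\item[(b)] For every $n\ge1$, \ $T_0\cdots T_{n-1}1\ \preceq\ h\ \preceq\ T_0\cdots T_{n-1}w^{\sqrt{n+1}}$.
\item[(c)] $R_W/R$ is nondecreasing and nonconstant on $(0,1]$. In particular, the surmise overestimates the mean of every strictly increasing bounded function of $\tilde r$.
\end{itemize}
\end{theorem}

\begin{corollary}
For $\beta=1$, the limiting mean gap ratio satisfies $0.530727<\E\tilde r<0.530731$.
\end{corollary}

\begin{proof}
Let $Y_{n,i}=\int_0^1\chi\,w\,[T_0\cdots T_{n-1}w^i]\,du$, where $\chi$ is either $1$ or $\tilde r=(1-u)/(1+u)$. Put $I_i=(2i)!!/(2i+1)!!$. Then $Y_{0,i}=I_{i+1}$ in the first case and $Y_{0,i}=2I_i-I_{i+1}-1/(i+1)$ in the second. In both cases \eqref{mono} gives
\[
(4i^2+14i+4n+10)\,Y_{n+1,i-1}=Y_{n,i}+4i(i+3)\,Y_{n+1,i-2},\qquad i\ge0,
\]
where the equation for $i=0$ defines $Y_{n+1,-1}$. Let $\rho_{n,i}$ be the quotient of the second array by the first. Since $\tilde r$ increases with $w$, Theorem \ref{order}(b) gives $\rho_{n,0}\le\E\tilde r\le\rho_{n,\sqrt{n+1}}$ whenever $n+1\ge4$ is a square. These bounds are rational numbers. Rounded outwards, they are
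\[
[0.52908,\,0.53187],\qquad[0.53067,\,0.53076],\qquad[0.530727,\,0.530731]
\]
for $n=3,8,15$ respectively.
\end{proof}

\subsection*{Outline}

In Section \ref{s2} we write $P_N$ as an integral of a partition function $F$ and derive a differential identity for $F$. Section \ref{s3} studies long products of the operators $T_j$. In Section \ref{s4} we estimate $F$ and turn the identity into an approximate recursion. Theorems \ref{main}, \ref{pde} and \ref{order} are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}. The letters $c,C$ denote positive constants which may change from line to line and do not depend on $N$, $n$ or $j$.

\section{Differential identity for the partition function}\label{s2}

As in \cite{ACZ}, we fix the ratios and integrate over the scale a partition function whose weight has zeros inside the gap. Here we split each zero of order $\beta$ into $\beta$ simple zeros that move independently.

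Let $M=N-k-2$. The letter $z$ runs over the marked points $a,b,y_1,\dots,y_m$, with charges $\gamma_a=\gamma_b=\beta$ and $\gamma_{y_i}=1$. The total charge is $\Gamma=(k+2)\beta$. For $a\le b<a+N$, define
\[
F=\frac1Z\int_{b<\xi_1<\dots<\xi_M<a+N}\I\,d\xi,\qquad
\I=\prod_{l<l'}\sin^\beta\kappa(\xi_{l'}-\xi_l)\prod_{l}\prod_z\sin^{\gamma_z}\kappa(\xi_l-z),
\]
where $Z$ is chosen so that $F=1$ when all marked points are at $0$. By translation invariance, $F$ is a function $F(u,s)$ of $s=b-a$ and $u_i=(2y_i-a-b)/s$. It is symmetric in the $u_i$, and even under $u\mapsto-u$. By \eqref{cbe}, the density of $(s,v)$ is
\begin{equation}\label{dens}
C_N\,s^{d-1}D(v)\,F(\hat v,s)\prod_{0\le i<l\le k+1}\Big(\frac{\sin\kappa(x_l-x_i)}{\kappa(x_l-x_i)}\Big)^\beta,\qquad 0<s<N.
\end{equation}

The next lemma is a trigonometric form of the null vector equations for Selberg-type integrals, which go back to Kaneko \cite{Kan}. Their relation to the quantum Painlev\'e equations is studied in \cite{Nag,MB}.

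\begin{lemma}\label{bpz}
If the $y_i\in(a,b)$ are distinct, then for each $i$,
\[
\partial_{y_i}^2F+\frac2\beta\sum_{z\ne y_i}\kappa\cot\kappa(z-y_i)\,(\partial_z-\gamma_z\partial_{y_i})F+\big(\pi^2-\kappa^2(k+2)^2\big)F=0 .
\]
\end{lemma}

\begin{proof}
Write $y=y_i$ and $c_l=\cot\kappa(\xi_l-y)$. The addition formula for the cotangent gives
\[
(c_l-c_{l'})\cot\kappa(\xi_l-\xi_{l'})=-1-c_lc_{l'},\qquad
c_l\cot\kappa(\xi_l-z)=-1+\cot\kappa(z-y)\,\big(\cot\kappa(\xi_l-z)-c_l\big).
\]
With $\Sigma=\sum_{l\ne l'}c_lc_{l'}$, it follows that $\partial_y^2\I=\kappa^2(\Sigma-M)\I$ and
\[
\sum_l\partial_{\xi_l}(\kappa c_l\I)=-\kappa^2\Big(M\Gamma+\frac\beta2M(M-1)+\frac\beta2\Sigma\Big)\I-\sum_{z\ne y}\kappa\cot\kappa(z-y)(\partial_z-\gamma_z\partial_y)\I .
\]
Add $2/\beta$ times the second identity to the first and integrate. Since $\I$ vanishes on the boundary of the domain, the total derivative drops out, and $\partial_a,\partial_b$ commute with the integral. Finally, $M(M+2\Gamma/\beta)=N^2-(k+2)^2$.
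\end{proof}

To isolate the term of order $N^{-2}$, we set
\[
V=\sum_{\{z,z'\}}\gamma_z\gamma_{z'}(z-z')^2,\qquad \varepsilon=\frac{\kappa^2}{6\beta},\qquad G=e^{-\varepsilon V}F,\qquad t=\frac{\pi s}2 .
\]

\begin{lemma}\label{ident}
For $u\in Q$ and $0<s\le N/2$,
\begin{equation}\label{eqG}
\big(-\A+2k\,s\partial_s+t^2W\big)G=\frac{t^2W}{N^2}\Big(c_0+\frac2{3\beta}s\partial_s\Big)G+N^{-4}e^{-\varepsilon V}\mathcal RF .
\end{equation}
Here $c_0$ depends only on $\beta,k$, and $\mathcal R=\rho_0+\sum_i\rho_i\partial_i+\rho_*\,s\partial_s$, where all the coefficients, as well as $s\partial_s\rho_*$, are $O(s^4)$.
\end{lemma}

\begin{proof}
Let $\B_i=\partial_{y_i}^2+\frac2\beta\sum_{z\ne y_i}(z-y_i)^{-1}(\partial_z-\gamma_z\partial_{y_i})$. We have $\kappa\cot\kappa x=x^{-1}-\kappa^2x/3-\kappa^4x^3\rho(\kappa x)$ with $\rho$ analytic on $[-\pi/2,\pi/2]$. On translation invariant functions,
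\[
\sum_{z\ne y_i}(z-y_i)(\partial_z-\gamma_z\partial_{y_i})=s\partial_s+\tfrac12(\partial_{y_i}V)\,\partial_{y_i}.
\]
Lemma \ref{bpz} therefore reads
\[
(\B_i+\pi^2)F=\kappa^2(k+2)^2F+4\varepsilon\,s\partial_sF+2\varepsilon(\partial_{y_i}V)\partial_{y_i}F+\kappa^4\mathcal R_iF,
\]
where $\mathcal R_i$ has the same form as $\mathcal R$, with $O(s^2)$ in place of $O(s^4)$. On the other hand,
\[
e^{\varepsilon V}\B_iG=\B_iF-2\varepsilon(\partial_{y_i}V)\partial_{y_i}F+\big(\varepsilon^2(\partial_{y_i}V)^2-\varepsilon\B_iV\big)F .
\]
The terms in $\partial_{y_i}F$ cancel. Since $(\partial_z-\gamma_z\partial_{y_i})V=2\Gamma\gamma_z(z-y_i)$, the function $\B_iV$ is a constant independent of $i$. Using $s\partial_sV=2V$, we obtain
\begin{equation}\label{BG}
(\B_i+\pi^2)G=\kappa^2\Big(c_0+\frac2{3\beta}s\partial_s\Big)G+e^{-\varepsilon V}\big(\kappa^4\mathcal R_i+8\varepsilon^2V+\varepsilon^2(\partial_{y_i}V)^2\big)F .
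\end{equation}
Next, $s\partial_{y_i}=2\partial_i$, $\ s\partial_b=s\partial_s-\sum_l(1+u_l)\partial_l$ and $s\partial_a=-s\partial_s-\sum_l(1-u_l)\partial_l$. Hence
\[
\frac{s^2}4\B_i=\partial_i^2+\frac2\beta\sum_{l\ne i}\frac{\partial_i-\partial_l}{u_i-u_l}+\frac2{\beta w_i}\Big(s\partial_s-\sum_l(u_i+u_l)\partial_l-2\beta u_i\partial_i\Big).
\]
Because $\frac{w_i+w_l}{u_i-u_l}-(u_i+u_l)=\frac{2w_i}{u_i-u_l}$, this gives $\frac{s^2}4\sum_iw_i\B_i=-\A+2k\,s\partial_s$. Multiply \eqref{BG} by $s^2w_i/4$ and sum over $i$. The result extends to all of $Q$ by continuity.
\end{proof}

\section{A product of resolvents related to the differential identity}\label{s3}

All functions in this section are symmetric functions on $Q$. Let
\[
\omega=\prod_iw_i^{1+2/\beta}\prod_{i<l}|u_i-u_l|^{4/\beta},\qquad \cE(f)=\int_Q\sum_iw_i(\partial_if)^2\,\omega .
\]
We write $\|\cdot\|_2$ for the norm of $L^2(\omega)$, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ for the inner product and norm of $L^2(W\omega)$.

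\subsection{The Jacobi operator}

Integration by parts shows that $\A$ is the operator associated with $\cE$ in $L^2(\omega)$. If we replace $\omega$ by $\omega\prod_iw_i^{2\alpha}$, with $\alpha\ge0$, we obtain a form $\cE_\alpha$ and the operator $\A_\alpha=\A+4\alpha\sum_iu_i\partial_i$. This operator does not raise degrees. Its degree-preserving part is triangular on the monomial symmetric functions \cite{St,BF}, with diagonal entries
\[
\sum_i\lambda_i\Big(\lambda_i+3+4\alpha+\frac4\beta(m-i+1)\Big)
\]
indexed by partitions $\lambda$. So $\A_\alpha$ has an orthogonal basis of polynomial eigenfunctions, and
\begin{equation}\label{spec}
\text{those of degree $\ell$ have parity $(-1)^\ell$ and eigenvalue at least $\ell^2/m+4\alpha\ell$.}
\end{equation}
We identify $\A$ with its self-adjoint closure. Its domain contains the symmetric $C^2$ functions, by polynomial approximation.

Composition with a smooth contraction decreases $\cE$, so the closure of $\cE$ is a Dirichlet form \cite[Theorems 1.4.1 and 3.1.1]{FOT}. Therefore $(\A+\mu)^{-1}$ preserves positivity, and it has norm $1/\mu$ on $L^\infty$. By the resolvent identity, $|(\A+\mu)^{-1}f|\le(\A+1)^{-1}|f|$ for $\mu\ge1$.

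By Markov's inequality \cite{BE}, a polynomial $f$ of degree $\ell$ satisfies $|f|\ge\|f\|_\infty/2$ on a subcube of side $c(\ell+1)^{-2}$. Hence $\|f\|_\infty\le C(\ell+1)^C\|f\|_2$. Summing over $\ell$ with \eqref{spec}, we find an integer $L$ such that
\begin{equation}\label{smooth}
\|(\A+1)^{-L}f\|_\infty\le C\|f\|_2 .
\end{equation}
In particular, a product of $L$ of the operators $T_j$ maps $L^2(W\omega)$ boundedly into $C(Q)$.

\subsection{Estimates for one factor}

For $\varphi=\prod_iw_i^\alpha$, direct differentiation gives
\begin{equation}\label{gs}
\A\varphi=\Big(e(\alpha)-\Lambda(\alpha)\sum_i\frac{u_i^2}{w_i}\Big)\varphi,
\end{equation}
where $e(\alpha)=2m\alpha(1+2(m-1)/\beta)$ and $\Lambda(\alpha)=4\alpha(\alpha+1+2/\beta)$. Let $\alpha_j$ be the positive root of $m\Lambda(\alpha)=\mu_j+e(\alpha)$. It increases with $j$, and $\alpha_j=\sqrt{j/\beta}+O(1)$. Put
\[
\varphi_j=\prod_iw_i^{\alpha_j},\qquad \Lambda_j=\Lambda(\alpha_j),\qquad S_j=\Lambda_jT_j,\qquad \Pi_{l,n}=S_lS_{l+1}\cdots S_{n-1}.
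\]
Each $S_j$ is a compact, positive, self-adjoint operator on $L^2(W\omega)$ that preserves parity.

\begin{lemma}\label{factor}
(a) If $f\ge0$, then $\langle\varphi_j,S_jf\rangle\ge\langle\varphi_{j+1},f\rangle$.

(b) Let $\sigma_0$ be the largest eigenvalue of $S_j$, $\sigma_1$ the largest one on odd functions, and $\sigma_2$ the second largest one on even functions. Then
\[
\sigma_\ell\le\exp\Big(-\frac{\ell}{k\sqrt{\beta(j+1)}}+C(j+1)^{-3/4}\Big),\qquad \ell=0,1,2 .
\]
\end{lemma}

\begin{proof}
(a) The right side of \eqref{gs} is in $L^2(\omega)$. Integrating by parts against polynomials shows that $\varphi_j$ is in the domain of $\A$. Since $w_i\le1$ and $W=m-|u|^2$, we have $(\A+\mu_j)\varphi_j\le\Lambda_jW\varphi_j$. Hence $S_j\varphi_j\ge\varphi_j\ge\varphi_{j+1}$, and (a) follows by self-adjointness.

(b) We may assume that $j$ is large. Write $\alpha=\alpha_j$ and $e=e(\alpha)$, and let
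\[
q(f)=\cE(f)+\mu_j\|f\|_2^2-\Lambda_j\|f\|^2=\cE(f)+\Lambda_j\int|u|^2f^2\omega-e\|f\|_2^2 .
\]
We use IMS localisation, as in \cite{Si}. Put $\delta=\alpha^{-1/4}$. Take smooth radial functions with $\chi_1^2+\chi_2^2=1$ and gradients $O(1/\delta)$, supported in $|u|\le2\delta$ and $|u|\ge\delta$ respectively. For $f\in C^1$,
\[
q(f)\ge q(\chi_1f)+q(\chi_2f)-C\delta^{-2}\|f\|_2^2,\qquad
q(\chi_2f)\ge(\Lambda_j\delta^2-e)\|\chi_2f\|_2^2\ge8\alpha\|\chi_2f\|_2^2 .
\]
On the support of $\chi_1$ we have $u_i^2\ge(1-4\delta^2)u_i^2/w_i$. The ground state transform with \eqref{gs} then gives
\[
q(\chi_1f)\ge(1-4\delta^2)\,\cE_\alpha(\chi_1f/\varphi_j)-4\delta^2e\|\chi_1f\|_2^2 .
\]
By \eqref{spec}, $\cE_\alpha(\chi_1f/\varphi_j)\ge4\alpha\ell\|\chi_1f\|_2^2$. Here $\ell=0$ for arbitrary $f$, $\ell=1$ for odd $f$, and $\ell=2$ for even $f$ with $\int\chi_1\varphi_jf\omega=0$. In these three cases,
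\[
q(f)\ge(4\alpha\ell-C\alpha^{1/2})\|f\|_2^2 .
\]
Let $K=\cE(f)+\mu_j\|f\|_2^2$. For $\ell=0$, we use $\|f\|_2^2\le K/\mu_j$ and get $\Lambda_j\|f\|^2\le(1+C\alpha^{-3/2})K$. For $\ell=1,2$, we use $\|f\|_2^2\ge\|f\|^2/m$ and get
\[
K\ge\Lambda_j\|f\|^2\Big(1+\frac{\ell}{m\alpha}-C\alpha^{-3/2}\Big).
\]
The eigenvalues of $S_j$ are the min-max values of $\Lambda_j\|f\|^2/K$, and $m\alpha=k\sqrt{\beta j}+O(1)$. This proves (b).
\end{proof}

\subsection{The infinite product}

We write $\eta_n$ for any quantity of the form $C\exp(-\frac4k\sqrt{n/\beta}+Cn^{1/4})$. Then $n^C\eta_n$ and $\sum_{j\ge n}\eta_j$ are again of this form. Iterating Lemma \ref{factor}(a) gives
\begin{equation}\label{low}
\langle\varphi_l,\Pi_{l,n}f\rangle\ge\langle\varphi_n,f\rangle\quad(f\ge0),\qquad\text{and so}\qquad \|\Pi_{l,n}1\|\ge c(n+1)^{-C}.
\end{equation}

\begin{proposition}\label{prod}
There are continuous, even, nonzero functions $h_l\ge0$ such that $S_lh_{l+1}$ is a positive multiple of $h_l$ and the following holds, with constants depending on $l$. For even $f$ and $n\ge l$,
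\begin{equation}\label{contr}
\inf_{\lambda\in\R}\|\Pi_{l,n}f-\lambda h_l\|_\infty\le\eta_n\|f\|_\infty .
\end{equation}
If $n\ge l+L$, one may replace $\|f\|_\infty$ by $\|f\|$. For odd $f$, we have $\|\Pi_{l,n}f\|\le\eta_n^{1/2}\|f\|$.
\end{proposition}

\begin{proof}
Lemma \ref{factor}(b) gives the last statement and the bound $\|\Pi_{l,n}\|\le Ce^{Cn^{1/4}}$. The exterior square of $S_j$ on even functions has norm at most $\sigma_0\sigma_2$. So for even $f,g$,
\[
\|\Pi_{l,n}f\wedge\Pi_{l,n}g\|\le\eta_n\|f\|\,\|g\| .
\]
Let $q_n=\Pi_{l,n}1\ge0$. Taking $f=1$, $g=S_n1$ and using \eqref{low}, we see that the angle between $q_n$ and $q_{n+1}$ is at most $\eta_n$. Hence $q_n/\|q_n\|$ converges to a unit vector $h_l\ge0$, with error $\eta_n$. Taking $g=1$, we see that $\Pi_{l,n}f$ is within $\eta_n\|f\|$ of the line $\R q_n$, and therefore of $\R h_l$, in the norm $\|\cdot\|$.

Since $\Pi_{l,n}1=S_l\Pi_{l+1,n}1$ and $S_l$ is injective, $S_lh_{l+1}$ is a positive multiple of $h_l$. Now apply the estimate just proved at level $l+L$, followed by $\Pi_{l,l+L}$, which is bounded into $C(Q)$. This shows that $h_l$ is continuous and gives \eqref{contr} for $n\ge l+L$, with $\|f\|$ on the right. For the remaining $n$, \eqref{contr} is trivial.
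\end{proof}

\section{Asymptotic analysis of $F$ as $N\to\infty$}\label{s4}

From now on $N$ is large. We put $F_0(s)=F(0,s)$ and $G_0(s)=G(0,s)$.

\begin{lemma}\label{bounds}
(a) For all real $y$ we have $|F|\le1$, $|\partial_{y_i}^\ell F|\le\pi^\ell$ and $|\partial_aF|,|\partial_bF|\le\beta\pi$.

(b) On $Q$ we have $0\le F\le F_0(s)$ and $0\le G\le e^{-\varepsilon V}F_0(s)\le G_0(s)$. The functions $F_0$ and $G_0$ are log-concave and nonincreasing.

(c) $F\ge1/2$ on $Q$ for $s\le c$. Moreover $F_0(s)\le Ce^{-cs}$, and $c\le C_N\le C$ in \eqref{dens}.
\end{lemma}

\begin{proof}
(a) Bound $\I$ by its absolute value and enlarge the domain to the whole circle. H\"older's inequality with exponents $\Gamma/\gamma_z$, together with rotation invariance, gives $|F|\le1$. The same bound holds if the domain of integration is frozen and one marked point $z$ moves along $\R$ in the integrand. The integral is then a trigonometric polynomial in $z$ with frequencies at most $\gamma_z\pi$, so Bernstein's inequality \cite{BE} applies. Moving $a$ or $b$ in the domain does not contribute to first derivatives, since $\I$ vanishes on the boundary.

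(b) Take $b=-a=s/2$. The function $\I$ is log-concave in $(\xi,y,s)$ on the convex set where the $\xi_l$ are ordered as in the integral and $|y_i|\le s/2$. By Pr\'ekopa's theorem \cite{Pr}, marginals of log-concave functions are log-concave, so $F$ is log-concave in $(y,s)$. The function $V$ is convex. Both are even in $y$, so at fixed $s$ the point $y=0$ maximises $F$ and minimises $V$. Monotonicity follows from $G_0\le F_0\le1=G_0(0)$.

(c) The first claim follows from (a), and it implies $C_N\le C$. Since $\E s=k+1$, we have $\mathbb P(s\le2k+2)\ge1/2$, which implies $C_N\ge c$. Suppose that $F_0(S)\ge1/2$ with $1\le S\le N/2$. By (a) and (b), $F\ge1/4$ whenever $s\le S$ and all $y_i$ are within a small fixed distance of the midpoint. The corresponding configurations with $S/2\le s\le S$ have probability at least $cS$, so $S\le C$. Thus $F_0(S_0)<1/2$ for a constant $S_0$, and log-concavity gives the exponential decay.
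\end{proof}

We now take moments in the scale:
\[
H_j(u)=\int_0^{N/2}t^{d-1+2j}\,G(u,s)\,ds .
\]
These functions are smooth, symmetric and even. By Lemma \ref{bounds}, $0\le H_j\le H_j(0)$ and $c\le H_0\le C$.

\begin{proposition}\label{rec}
For $0\le j\le\log^3N$, we have $\|\nabla H_j\|_\infty\le C(j+1)^CH_j(0)$ and
\begin{equation}\label{eqrec}
(\A+\mu_j)H_j=\theta_jWH_{j+1}+r_j,\qquad \|r_j\|_\infty\le CN^{-4}(j+1)^CH_j(0),
\end{equation}
where the scalars $\theta_j$ are given by $\theta_j=1+N^{-2}\big(\frac{2(d+2j+2)}{3\beta}-c_0\big)$.
\end{proposition}

\begin{proof}
Let $J_p=\int_0^{N/2}s^pG_0\,ds$ for integers $0\le p\le C\log^3N$. By Lemma \ref{bounds}(c), $J_p\ge c^{p+1}$, and so
\begin{equation}\label{bdry}
N^{p+10}G_0(N/2)\le J_p .
\end{equation}
By log-concavity, $-G_0'\ge cG_0$ for $s\ge S_0$. An integration by parts gives
\begin{equation}\label{Jp}
J_{p+1}\le S_0J_p+C\int_0^{N/2}s^{p+1}(-G_0')\,ds\le C(p+1)J_p .
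\end{equation}

Next we bound the gradient. By Lemma \ref{bounds}(a), $|\partial_i^\ell F|\le t^\ell$. If $\ell\ge8t$, the Taylor polynomial of $F$ of degree $\ell\ge1$ in $u_i$ approximates $F$ and $\partial_iF$ on $[-1,1]$ within $\ell\,2^{-\ell}$, and $F$ itself within $2^{-\ell}$. Markov's inequality for this polynomial gives
\[
|\partial_iF|\le C\ell^2\big(F_0(s)+2^{-\ell}\big)\qquad\text{on }Q.
\]
Choose $\ell=\lceil8t+C_1(p+1)^2\rceil$. For a large constant $C_1$ we have $\int_0^\infty s^p\ell^22^{-\ell}ds\le c^{p+1}\le J_p$. With \eqref{Jp} and Lemma \ref{bounds}(b), this gives
\begin{equation}\label{grad}
\int_0^{N/2}s^pe^{-\varepsilon V}|\nabla_uF|\,ds\le C(p+1)^CJ_p .
\end{equation}
Since $\varepsilon\nabla_uV=O(1)$, the bound on $\nabla H_j$ follows.

Finally, multiply \eqref{eqG} by $t^p$ with $p=d-1+2j$, integrate over $0<s<N/2$, and integrate every $s\partial_s$ by parts. The main terms give \eqref{eqrec}. The boundary terms are controlled by \eqref{bdry}, and the terms coming from $\mathcal R$ by \eqref{Jp} and \eqref{grad}.
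\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

Let $n=\lfloor\log^3N\rfloor$ and $X_j=H_j\prod_{i<j}(\theta_i/\Lambda_i)$ for $j\le n$. Applying $(\A+\mu_j)^{-1}$ to \eqref{eqrec}, we get
\[
X_j=S_jX_{j+1}+e_j,\qquad \|e_j\|_\infty\le CN^{-4}(j+1)^C\|X_j\|_\infty ,
\]
with $e_j$ even. The gradient bound shows that $X_j\ge\|X_j\|_\infty/2$ on a ball of radius $c(j+1)^{-C}$ around $0$, on which we may assume $\varphi_j\ge c$. Hence
\[
\|X_j\|_\infty\le C(j+1)^C\langle\varphi_j,X_j\rangle .
\]
Together with Lemma \ref{factor}(a), this gives
\[
\langle\varphi_{j+1},X_{j+1}\rangle\le\big(1+CN^{-4}(j+1)^C\big)\langle\varphi_j,X_j\rangle .
\]
The product of these factors over $j<n$ is bounded, so
\begin{equation}\label{Xj}
\|X_j\|_\infty\le C(j+1)^C,\qquad j\le n .
\end{equation}
Now $H_0=X_0=\Pi_{0,n}X_n+\sum_{j<n}\Pi_{0,j}e_j$. By \eqref{contr}, there is a number $\lambda_N$ such that
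\begin{equation}\label{H0}
\|H_0-\lambda_Nh_0\|_\infty\le\eta_n+N^{-4}\sum_{j<n}\eta_j=O(N^{-4}).
\end{equation}
Since $c\le H_0\le C$, it follows that $h_0>0$ on $Q$ and $c\le\lambda_N\le C$. Let $h$ be the multiple of $h_0$ for which $D(v)h(\hat v)$ has integral one.

For $s\le N/2$, the product in \eqref{dens} equals $e^{-\varepsilon V}(1+O(\kappa^4s^4))$, with $V$ evaluated at $u=\hat v$. For all $s<N$ it lies in $[0,1]$. By the exponential decay of $F_0$, integration over $s$ shows that $P_N(v)$ is a constant multiple of $D(v)\big(H_0(\hat v)+O(N^{-4})\big)$. With \eqref{H0}, this proves \eqref{mainb}.

For \eqref{maina}, let $n$ be arbitrary. By \eqref{contr}, $\Pi_{0,n}1$ is uniformly within $\eta_n$ of a multiple of $h$, while $\|\Pi_{0,n}1\|_\infty\ge c(n+1)^{-C}$ by \eqref{low}. As $h$ is bounded below, $\Pi_{0,n}1$ is a constant multiple of $h\,(1+O(\eta_n))$. \qed

\section{Proof of Theorem \ref{pde}}\label{s6}

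Here $\beta=k=m=1$, so $W=w$, $\omega=w^3$ and $\A=-w\partial_u^2+8u\partial_u$.

\subsection{Existence}

By Lemma \ref{bounds}, every sequence $N\to\infty$ has a subsequence along which $C_N$ converges and $F\to F_\infty$ locally uniformly, with a common exponential bound. The density of $(s_1,s_2)$ then converges in $L^1$ to $p_\infty=C\Delta F_\infty$, where $\Delta=s_1s_2(s_1+s_2)$. By Lemma \ref{bpz}, $(\B_1+\pi^2)F_\infty=0$ in the sense of distributions.

In the variables $a<y<b$, the differential operator in \eqref{eqpde}, without the term $\pi^2$, is
\[
\mathcal L^*=\partial_y^2+2\partial_a\frac1{a-y}+2\partial_b\frac1{b-y}.
\]
One checks that $\mathcal L^*\Delta=0$, and hence $\mathcal L^*(\Delta f)=\Delta\B_1f$. So $p_\infty$ solves \eqref{eqpde}. Convergence of the full sequence will follow from uniqueness.

\subsection{The moments of an arbitrary solution}

Let $p$ be any probability solution, with expectation $\E$. In the variables $t=\pi(s_1+s_2)/2$ and $u=(s_1-s_2)/(s_1+s_2)$, the adjoint of $\mathcal L^*$ is
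\[
\mathcal L=\frac{\pi^2}{t^2}\Big(\partial_u^2+\frac{4u}w\partial_u-\frac2w\,t\partial_t\Big).
\]
We have $(\partial_u^2+\frac{4u}w\partial_u)(w^3\psi)=-w^2(\A+6)\psi$. Testing the equation against $t^{2j+2}\chi(t)w^3\psi(u)$ therefore gives
\begin{equation}\label{test}
\E\big[t^{2j+2}w^3\chi\psi\big]=\E\big[t^{2j}w^2\big(\chi\,(\A+\mu_j)\psi+2t\chi'\psi\big)\big].
\end{equation}
At first, $\chi$ and $\psi$ must have compact support in $(0,\infty)$ and $(-1,1)$. Cutoffs near $t=0$ and $w=0$ produce bounded error terms that tend to zero pointwise. So \eqref{test} holds for polynomials $\psi$ and for $\chi=\chi_0(t/t_0)$, where $\chi_0\ge0$ is smooth, nonincreasing, equal to $1$ near $0$, and zero for large $t$.

Define measures on $(-1,1)$ by $\nu_j(\psi)=\E[t^{2j}w^2\psi(u)]$. Taking $\psi=1$ and $t_0\to\infty$ gives $\nu_{j+1}(w)\le\mu_j\nu_j(1)$. Taking $\psi=w$ and using \eqref{mono} gives $16\nu_j(1)\le(18+\mu_j)\nu_j(w)$. By induction, all the $\nu_j$ are finite, and
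\begin{equation}\label{growth}
\nu_{j+1}(1)\le C(j+1)^2\nu_j(1).
\end{equation}
We may now remove $\chi$, and obtain
\begin{equation}\label{nu}
\nu_j\big((\A+\mu_j)\psi\big)=\nu_{j+1}(w\psi)\qquad\text{for all polynomials }\psi .
\end{equation}
Iterating $L$ times and using \eqref{smooth}, we get $|\nu_j(\psi)|\le C\|\psi\|_2\,\nu_{j+L}(1)$. Therefore $\nu_j=\tilde H_j\,\omega\,du$, where
\[
\tilde H_j\ge0,\qquad \|\tilde H_j\|_2\le C(j+1)^C\nu_j(1),\qquad \tilde H_j=T_j\tilde H_{j+1}.
\]

\subsection{Uniqueness}

The right side of \eqref{nu} is nonnegative for $\psi=w^i$. By \eqref{mono}, for $i\ge1$,
\[
\nu_n(w^{i-1})\le\Big(1+\frac{2i+\mu_n}{4i(i+3)}\Big)\nu_n(w^i)\le\Big(1+\frac1{2i}\Big)\Big(1+\frac{\mu_n}{4i^2}\Big)\nu_n(w^i).
\]
Multiply these inequalities for $1\le i\le\lceil\alpha_n\rceil+1$. The product formula for $\sinh$ gives $\prod_{i\ge1}(1+\mu_n/(4i^2))\le e^{\pi\sqrt{\mu_n}/2}\le Ce^{\pi\sqrt n}$, and so
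\[
\nu_n(1)\le Cn^Ce^{\pi\sqrt n}\,\nu_n(w^{\alpha_n+1})=Cn^Ce^{\pi\sqrt n}\langle\varphi_n,\tilde H_n\rangle .
\]
Put $\tilde X_n=\tilde H_n/(\Lambda_0\cdots\Lambda_{n-1})$, so that $\tilde X_l=\Pi_{l,n}\tilde X_n$. By \eqref{low}, $\langle\varphi_n,\tilde X_n\rangle$ is bounded. Hence $\|\tilde X_n\|\le Cn^Ce^{\pi\sqrt n}$.

Now $\eta_n=Ce^{-4\sqrt n+Cn^{1/4}}$, and $\pi<4$. Letting $n\to\infty$ in Proposition \ref{prod}, we conclude that the even part of each $\tilde X_l$ is a multiple of $h_l$. The relations $\tilde X_l=S_l\tilde X_{l+1}$ then determine all the even parts up to one common factor.

They are thus proportional to the even parts belonging to $p_\infty$, which are $O((n+1)^C)$ by passing to the limit in \eqref{Xj}. Since $\tilde X_n\ge0$, its odd part is dominated pointwise by its even part. The last statement of Proposition \ref{prod} now shows that the odd part of each $\tilde X_l$ vanishes.

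So $w^2p$ and $w^2p_\infty$ have the same moments in $(t^2,u)$, up to a common factor. By \eqref{growth} and Carleman's criterion, applied for each polynomial weight $\psi(u)\ge0$, these two measures are proportional. As $p$ and $p_\infty$ have mass one, they are equal. \qed

\section{Proof of Theorem \ref{order}}\label{s7}

(a) By \eqref{mono}, $T_j$ maps each $w^i$ to a polynomial in $w$ with nonnegative coefficients. By Proposition \ref{prod} and \eqref{low}, each $h_l$ is a uniform limit on $[0,1]$ of such polynomials. Their coefficients are bounded by their values at $w=1$. So $h_l$ is a power series with nonnegative coefficients on $[0,1)$, and also at $w=1$ by monotone convergence.

\medskip
For (b) and (c) we use the variation diminishing property of Sturm--Liouville resolvents \cite{Kar}, in the following form. Call an even function $f$ \emph{upward} if there are no $0<w'<w''\le1$ with $f(w')>0>f(w'')$. For functions that are positive on $w>0$, the relation $f\preceq g$ holds exactly when $g-\lambda f$ is upward for every $\lambda>0$.

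\begin{lemma}\label{sign}
Let $f\in C[-1,1]\cap C^2(-1,1)$ be even, with $w^4\partial_uf\to0$ as $u\to1$. If $(\A+\mu_j)f$ is upward, then so is $f$.
\end{lemma}

\begin{proof}
Suppose not. Then, in $0\le u<1$, some component $U_-$ of $\{f<0\}$ lies to the left of some component $U_+$ of $\{f>0\}$. Since $w^3\A f=-\partial_u(w^4\partial_uf)$,
\[
\int_{U_+}w^3(\A+\mu_j)f\,du=-\big[w^4\partial_uf\big]_{\partial U_+}+\mu_j\int_{U_+}w^3f\,du>0 .
\]
Likewise the integral over $U_-$ is negative. So $(\A+\mu_j)f$ is not upward.
\end{proof}

If $g$ is continuous and even, then $f=T_jg$ satisfies the regularity assumptions of the lemma. Indeed, $w^4\partial_uf=\int_u^1w^3(wg-\mu_jf)$, by polynomial approximation. If $g>0$ for $w>0$, then the same is true of $f$, because $(\A+\mu_j)f\le0$ at an interior zero of $f\ge0$. Consequently $T_j$ preserves the order $\preceq$.

\medskip
(b) By (a), $1\preceq h_n$, which gives the lower bound.

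For the upper bound, let $b_j=\sqrt{j+1}$. Fix $j\ge1$, and write $b=b_j$ and $\delta=b_{j+1}-b_j\le1/(2b)$. Formula \eqref{mono} holds for real exponents. With $B=4b(b+3)$ and $A=B+\mu_j+2b$, it gives
\[
(\A+\mu_j)\big(w^b-\lambda T_jw^{b+\delta}\big)=w^{b+\delta+1}\big(Aw^{-1-\delta}-Bw^{-2-\delta}-\lambda\big).
\]
The last bracket increases on $(0,1]$ if $(1+\delta)(\mu_j+2b)\le B$. This condition holds, since $\mu_j=4b^2+6$ and $b\ge\sqrt2$ give
\[
(1+\delta)(\mu_j+2b)\le4b^2+4b+7+3/b\le4b^2+12b .
\]
By Lemma \ref{sign}, $T_jw^{b_{j+1}}\preceq w^{b_j}$. Starting from $1\preceq w^{b_{n'}}$, we obtain $T_n\cdots T_{n'-1}1\preceq w^{b_n}$ for $n'>n\ge1$. Letting $n'\to\infty$,
\begin{equation}\label{hn}
h_n\preceq w^{\sqrt{n+1}},\qquad n\ge1 .
\end{equation}
Applying $T_0\cdots T_{n-1}$ proves (b).

\medskip
(c) In \eqref{surmise}, the role of $h$ is played by $g_0=(1-w/4)^{-5/2}$. Put $g_1=(1-w/4)^{-9/2}$. Differentiation gives
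\[
(\A+10)g_0=\tfrac{105}{16}\,wg_1,\qquad (\A+14)g_1=wg_2,\qquad g_2=\frac{2w^2+\frac{185}{16}w-4}{w\,(1-w/4)^{13/2}} .
\]
The numerator of $g_2$ is increasing, and it is at most $\frac{153}{16}w$ on $(0,1]$. Where it is positive,
\[
w\frac{d}{dw}\log g_2=\frac{13w}{8-2w}+\frac{2w^2+4}{2w^2+\frac{185}{16}w-4}\ge\Big(\frac{13}8+\frac{32}{153}\Big)w+\frac{64}{153\,w}>\sqrt3 ,
\]
by the inequality of arithmetic and geometric means. By \eqref{hn} with $n=2$, the quotient $g_2/h_2$ increases wherever it is positive. So $g_2-\lambda h_2$ is upward for every $\lambda>0$. Lemma \ref{sign} gives $h_1\preceq g_1$, and a second application gives $h_0\preceq g_0$.

If $g_0/h_0$ were constant, then $g_2$ would be a positive multiple of $h_2$. This is impossible, because $g_2<0$ near $w=0$. Since $w$ increases with $r\in(0,1]$, this proves (c). \qed

\begin{thebibliography}{99}

\bibitem{ABGR} Y.Y. Atas, E. Bogomolny, O. Giraud and G. Roux, Distribution of the ratio of consecutive level spacings in random matrix ensembles, \emph{Phys. Rev. Lett.} \textbf{110} (2013), 084101.

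\bibitem{ABGVV} Y.Y. Atas, E. Bogomolny, O. Giraud, P. Vivo and E. Vivo, Joint probability densities of level spacing ratios in random matrices, \emph{J. Phys. A} \textbf{46} (2013), 355204.

\bibitem{ACZ} M.R. Atkin, C. Charlier and S. Zohren, On the ratio probability of the smallest eigenvalues in the Laguerre unitary ensemble, \emph{Nonlinearity} \textbf{31} (2018), 1155--1196.

\bibitem{BF} T.H. Baker and P.J. Forrester, The Calogero--Sutherland model and generalized classical polynomials, \emph{Comm. Math. Phys.} \textbf{188} (1997), 175--216.

\bibitem{BV} A. Bloemendal and B. Vir\'ag, Limits of spiked random matrices I, \emph{Probab. Theory Related Fields} \textbf{156} (2013), 795--825.

\bibitem{BE} P. Borwein and T. Erd\'elyi, \emph{Polynomials and Polynomial Inequalities}, Springer, 1995.

\bibitem{FS} P.J. Forrester and B.-J. Shen, Finite size corrections in the bulk for circular $\beta$ ensembles, arXiv:2505.09865.

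\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{Kan} J. Kaneko, Selberg integrals and hypergeometric functions associated with Jack polynomials, \emph{SIAM J. Math. Anal.} \textbf{24} (1993), 1086--1110.

\bibitem{Kar} S. Karlin, \emph{Total Positivity}, Vol. I, Stanford University Press, 1968.

\bibitem{KS} R. Killip and M. Stoiciu, Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles, \emph{Duke Math. J.} \textbf{146} (2009), 361--399.

\bibitem{Loop} Loop equations characterize the Hua--Pickrell, Sine and Airy processes for all $\beta>0$, preprint, arXiv:2612.46321.

\bibitem{Mehta} M.L. Mehta, \emph{Random Matrices}, 3rd ed., Elsevier, 2004.

\bibitem{MdC} M.L. Mehta and J. des Cloizeaux, The probabilities for several consecutive eigenvalues of a random matrix, \emph{Indian J. Pure Appl. Math.} \textbf{3} (1972), 329--351.

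\bibitem{MB} F. Mobasheramini and M. Bertola, Quantization of Calogero--Painlev\'e system and multi-particle quantum Painlev\'e equations II--VI, arXiv:2103.09681.

\bibitem{Nag} H. Nagoya, Hypergeometric solutions to Schr\"odinger equations for the quantum Painlev\'e equations, arXiv:1109.1645.

\bibitem{Nak} F. Nakano, Level statistics for one-dimensional Schr\"odinger operators and Gaussian beta ensemble, \emph{J. Stat. Phys.} \textbf{156} (2014), 66--93.

\bibitem{N1} S.M. Nishigaki, Distributions of consecutive level spacings of Gaussian unitary ensemble and their ratio: ab initio derivation, arXiv:2407.15704.

\bibitem{N2} S.M. Nishigaki, Distributions of consecutive level spacings of circular unitary ensemble and their ratio: finite-size corrections and Riemann $\zeta$ zeros, arXiv:2507.10193.

\bibitem{N3} S.M. Nishigaki, Distribution of the ratio of the two smallest eigenphases of the Jacobi unitary ensemble, arXiv:2611.34553.

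\bibitem{OH} V. Oganesyan and D.A. Huse, Localization of interacting fermions at high temperature, \emph{Phys. Rev. B} \textbf{75} (2007), 155111.

\bibitem{Pr} A. Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} \textbf{34} (1973), 335--343.

\bibitem{Si} B. Simon, Semiclassical analysis of low lying eigenvalues I, \emph{Ann. Inst. H. Poincar\'e A} \textbf{38} (1983), 295--308.

\bibitem{St} R.P. Stanley, Some combinatorial properties of Jack symmetric functions, \emph{Adv. Math.} \textbf{77} (1989), 76--115.

\bibitem{VV} B. Valk\'o and B. Vir\'ag, The $\mathrm{Sine}_\beta$ operator, \emph{Invent. Math.} \textbf{209} (2017), 275--327.

\end{thebibliography}
\end{document}
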